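\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\PPPP}{\mathfrak P}
\newcommand{\VV}{\mathsf V}
\newcommand{\uuu}{\boldsymbol u}
\newcommand{\et}{\boldsymbol e_3}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ra}{\mathrm{Ra}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
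\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Rayleigh--B\'enard convection with stochastic forcing localised in an arbitrary open set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider three-dimensional convection at infinite Prandtl number, with no-slip walls and a random heat source confined to an arbitrary open set. We construct seven profiles supported in that set and independent of the physical parameters such that a white noise in their span makes the flow exponentially mixing, for every Rayleigh number and every amplitude. Mixing also holds for a bounded noise of large amplitude that either acts through these profiles or is non-degenerate in an arbitrarily small space-time region. Finally, we show that the restriction on the amplitude of a bounded noise is superfluous up to the onset of convection and cannot be removed immediately above it.

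\medskip\noindent
{\bf AMS subject classifications:} 35Q35, 37A25, 60H15, 76E06, 93B05

\smallskip\noindent
{\bf Keywords:} Rayleigh--B\'enard convection, degenerate noise, exponential mixing, controllability, unique continuation, non-uniqueness
\end{abstract}

\tableofcontents

\section{Introduction}
A layer of fluid heated from below stays at rest while the temperature gap is small. Beyond a threshold it starts to move, and several regimes of motion may compete. It is natural to ask how much randomness is needed to make the long-time statistics independent of the initial state. For a very viscous fluid, the usual model is the Boussinesq system with infinite Prandtl number,
\begin{gather}
\p_tT-\Delta T+\langle\uuu,\nabla\rangle T=\eta(t,x),\label{temp}\\
-\Delta\uuu+\nabla p=(\Ra\,T)\et,\quad\diver\uuu=0,\label{stokes}\\
T|_{x_3=0}=T_b,\quad T|_{x_3=1}=T_u,\quad\uuu|_{\p D}=0,\label{bc}
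\end{gather}
in the domain $D=\T^2\times(0,1)$, where $\T^2=\R^2/2\pi\Z^2$. Here $T$, $\uuu$, and $p$ are the temperature, velocity, and pressure, $\Ra>0$ and $T_b>T_u$ are constants, and $\eta$ is a random heat source.

Unique ergodicity was proved in~\cite{FGRW} for a white noise exciting sufficiently many eigenfunctions of the Laplacian. The result closest to ours is due to F\"oldes and Shirikyan~\cite{FS}. They established exponential mixing for a bounded noise, independent on successive unit time intervals, under three main hypotheses: the noise occupies a whole layer $\{0<x_3<c\}$, it is non-degenerate there (in particular, infinite-dimensional), and its amplitude is large. We remove the first hypothesis, reduce the second to seven fixed profiles, and show that the third is unnecessary for a white noise but cannot be dropped for a bounded one. The precise statements are in Section~\ref{s-main}.

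\begin{mt}
For any non-empty open set $\omega\subset D$ there are $\sigma_1,\dots,\sigma_7\in C_0^\infty(\omega)$, depending only on~$\omega$, such that the following holds.
\begin{itemize}
\item[\bf(a)] Let $\eta=a\sum_{i=1}^7\dot\beta_i(t)\sigma_i(x)$, where $\beta_i$ are independent Brownian motions. Then, for all $\Ra$, $T_b$, $T_u$, and $a>0$, problem~\eqref{temp}--\eqref{bc} has a unique stationary measure, which is exponentially mixing.
\item[\bf(b)] The same is true for a bounded decomposable noise of sufficiently large amplitude that is either non-degenerate in some space-time open set, or an observable process in the span of $\sigma_1,\dots,\sigma_7$.
\item[\bf(c)] Let $R=\Ra\,(T_b-T_u)$, and let $R_c$ be its value at the onset of convection. If $R\le R_c$, then {\rm(b)} holds for any amplitude. If $R>R_c$ is close to~$R_c$, then any sufficiently small bounded noise admits at least two stationary measures.
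\end{itemize}
\end{mt}

The proof of (a) and (b) exploits the non-local character of the velocity. A strong source in~$\omega$ stirs the entire fluid, and the resulting flows can carry any particle into~$\omega$. This gives global approximate controllability. Unique continuation from an arbitrary ball follows from a fourth-order scalar equation for the non-local term of the adjoint problem. Two of the seven profiles produce exact rigid motions in a small ball, and these generate infinitely many directions from one further profile. Assertion~(c) is derived from the coexistence of two attracting patterns.

Mixing for a noise that is degenerate in the Fourier space was proved in~\cite{HM06,HM08,FGRT} for white forces and in~\cite{KNS1,KNS2} for bounded ones. A bounded noise localised in the physical space was studied in~\cite{Sh15,Sh21}. Liu, Xiang, and Zhang recently treated a localised white noise for the 1D Allen--Cahn equation~\cite{LXZ1} and, filtered through a heat equation, for the 2D Navier--Stokes system~\cite{LXZ2}; there the number of forced modes must exceed a threshold depending on the parameters. On the deterministic side, Nersesyan and Rissel~\cite{NR} controlled the planar Boussinesq system through the temperature only, and Rissel~\cite{Ris} controlled it on the torus by finite-dimensional localised forces acting in both equations. We know of no earlier mixing result for a fluid with a noise that is both localised and of a fixed finite dimension. We do not treat boundary noise or a finite Prandtl number, we do not claim that seven is the least possible number of profiles, and we leave open the case of a small bounded noise with $R$ far above~$R_c$.

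Section~\ref{s-ibvp} collects the basic estimates, and Section~\ref{s-main} states the results. Mixing is proved in Sections~\ref{s-mixing} and~\ref{s-prop}, and assertion~(c) in Section~\ref{s-small}. The appendix contains a mixing criterion, a Carleman estimate, and the computation of the critical wave number.

\subsubsection*{Notation and conventions}
We set $J=[0,1]$ and $H=L^2(D)$, with the scalar product $\langle\cdot,\cdot\rangle$ and norm~$\|\cdot\|$. Sobolev spaces are taken over~$D$, and $\HH\subset H^1$ is the affine space defined by the first two conditions in~\eqref{bc}. Functions on subsets of $D$ or $J\times D$ are extended by zero. The dual-Lipschitz distance $\|\mu-\mu'\|_L^*$ is the supremum of $|\int f\,\dd\mu-\int f\,\dd\mu'|$ over $f:H^1\to[-1,1]$ with Lipschitz constant at most~$1$. The letters $C$ and $c$ denote positive constants that may change.

\section{Initial-boundary value problem}\label{s-ibvp}
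Let $M(T)$ be the solution $\uuu$ of~\eqref{stokes} vanishing on~$\p D$. The operator $M:H^k\to H^{k+2}\cap H_0^1$ is bounded for $k\ge-1$ and annihilates functions of~$x_3$. We set
$$
B(f,g)=\langle M(f),\nabla\rangle g,\qquad L_fg=B(f,g)+B(g,f).
$$
Since $H^2\subset C(\overline D)$ and $M(f)$ is divergence-free,
\begin{equation}\label{B}
\|B(f,g)\|\le C\|f\|\,\|\nabla g\|,\qquad\langle B(f,g),h\rangle=-\langle B(f,h),g\rangle.
\end{equation}
We shall often use the operator
$$
\VV\phi=\curl\curl(\phi\et)=\nabla\p_3\phi-(\Delta\phi)\et=\bigl(\p_1\p_3\phi,\ \p_2\p_3\phi,\ -\p_1^2\phi-\p_2^2\phi\bigr).
$$
As $-\Delta\VV\phi+\nabla\p_3\Delta\phi=(\Delta^2\phi)\et$, we have
\begin{equation}\label{local}
M(\Delta^2\phi)=\Ra\,\VV\phi\quad\text{for }\phi\in C_0^\infty(D).
\end{equation}

\subsection{Existence and regularity of solutions}
As in the background method~\cite{DC}, fix a smooth monotone function $\tau(x_3)\in\HH$ with $\supp\tau'\subset[0,\delta]$. The Cauchy--Schwarz inequality in~$x_3$ shows that, for $S\in H_0^1$ and small~$\delta$,
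\begin{equation}\label{hopf}
|\langle B(S,\tau),S\rangle|\le(T_b-T_u)\,\delta\,\|\p_3M(S)\|\,\|\p_3S\|\le\tfrac14\|\nabla S\|^2.
\end{equation}
To cover rough forces, we write $\eta=\p_tW+\zeta$ and $T=Y+W$, so that the problem becomes
\begin{equation}\label{eqY}
\p_tY=\Delta T-B(T,T)+\zeta,\qquad(Y-\tau)|_{\p D}=0,\qquad Y(0)=T_0.
\end{equation}
If $W$ is a step function and $\zeta=0$, then $T$ evolves freely and is translated at each jump of~$W$. The next result is standard, and we only give the estimates behind it.

\begin{proposition}\label{p-wp}
Let $T_0\in H$, $W\in L^\infty(J,H^2\cap H_0^1)$, and $\zeta\in L^2(J\times D)$. Then~\eqref{eqY} has a unique solution $Y\in C(J,H)\cap L^2(J,H^1)$, and for any $t_0>0$,
$$
Y\in L^2(t_0,1;H^2)\cap H^1(t_0,1;H)\subset C([t_0,1],H^1).
$$
For $t>0$, the map $(T_0,W,\zeta)\mapsto Y(t)\in H^1$ is of class $C^1$ and bounded on bounded sets. If $\zeta=0$, then $Y(t)\to T_0$ in $H$ as $t\to0$, uniformly for bounded~$W$. If $W\in L^\infty(J,H^4)$ and $\zeta\in L^2(J,H^2)$, then
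\begin{equation}\label{H3}
T\in L^\infty(t_0,1;H^3_{\rm loc}(D)).
\end{equation}
\end{proposition}

\begin{proof}
Let $v=Y-\tau$. By~\eqref{B}, we have $\langle B(T,T),v\rangle=\langle B(T,W+\tau),v\rangle$, which is at most $C\|T\|\,\|v\|$ in absolute value. This bounds $v$ in $L^\infty(J,H)\cap L^2(J,H_0^1)$, and hence $B(T,T)$ in $L^2(J\times D)$. Existence, uniqueness, smoothing, and the behaviour as $t\to0$ follow from a fixed point argument and Duhamel's formula. Differentiability follows from the implicit function theorem; cf.~\cite[Section~2]{FS}.

For~\eqref{H3}, note that $Y$ solves the heat equation with the right-hand side $\Delta W+\zeta-B(T,T)$ and that $M(T)\in L^\infty_tH^3$ away from $t=0$. The right-hand side thus belongs to $L_t^2H^1$, so that $T\in L_t^2H^3_{\rm loc}$. It then belongs to $L_t^2H^2_{\rm loc}$, so that $T\in L_t^\infty H^3_{\rm loc}$.
\end{proof}

We write $\sS(T_0,\eta)=T(1)$. If $\eta\in L^2(J\times D)$, then by~\eqref{hopf} the function $S=T-\tau$ satisfies
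\begin{equation}\label{energy}
\p_t\|S\|^2+\|\nabla S\|^2\le C(1+\|\eta\|^2).
\end{equation}
In particular, there is a compact set $X_0\subset H$ containing every unforced trajectory at all sufficiently large integer times.

\subsection{Linearised problem and its adjoint}
The derivatives of~$\sS$ are given by the value at $t=1$ of solutions of
\begin{equation}\label{lin}
\p_t\theta=\Delta\theta-L_T\theta+\zeta,\qquad\theta|_{\p D}=0.
\end{equation}
Test~\eqref{lin} with $\theta$ and $\Delta\theta$. An integration by parts gives $|\langle B(T,\theta),\Delta\theta\rangle|\le\|\nabla M(T)\|_{L^\infty}\|\nabla\theta\|^2$, and we get
\begin{align*}
\p_t\|\theta\|^2+2\|\nabla\theta\|^2&\le C\|T\|_{H^1}\|\theta\|^2+2\|\zeta\|\,\|\theta\|,\\
\p_t\|\nabla\theta\|^2&\le C\|T\|_{H^1}\|\nabla\theta\|^2+C\|T\|_{H^1}^2\|\theta\|^2+\|\zeta\|^2.
\end{align*}
Multiplying the second inequality by $t$ and applying Gronwall's lemma to both, we obtain
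\begin{equation}\label{linest}
\|\theta(1)\|_{H^1}\le C\exp\bigl(C\|T\|_{L^2(J,H^1)}\bigr)\bigl(\|\theta(0)\|+\|\zeta\|_{L^2(J\times D)}\bigr).
\end{equation}
The adjoint problem is
\begin{equation}\label{adj}
\p_t\psi+\Delta\psi+B(T,\psi)=w,\qquad\psi|_{\p D}=0,
\end{equation}
where $w(t)\in H$ is defined by
\begin{equation}\label{w}
\langle w,g\rangle=\langle\psi,B(g,T)\rangle\quad\text{for all }g\in H.
\end{equation}
Note that $\|w\|\le C\|\psi\|\,\|\nabla T\|$. For any $\psi(1)\in H$, there is a unique solution $\psi\in C(J,H)\cap L^2(J,H_0^1)$. On compact subintervals of $(0,1)$, it belongs to $L^2_tH^2\cap H^1_tH\subset C_tH^1$. If $\theta(0)=0$, then
\begin{equation}\label{dual}
\langle\theta(1),\psi(1)\rangle=\int_0^1\langle\zeta,\psi\rangle\,\dd t.
\end{equation}

\section{Main results}\label{s-main}
We assume that $\eta(t)=\eta_k(t-k+1)$ for $k-1\le t<k$, where
\begin{equation}\label{noise}
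\eta_k=a\sum_{j\ge1}\xi_j^k\varphi_j.
\end{equation}
Here $a>0$ is the amplitude, $\varphi_j\in L^2(J,H^2\cap H_0^1)$, and $\xi_j^k$ are independent random variables, $\xi_j^k$ having a density $\rho_j\in C^1(\R)$. We consider two types of noise.
\begin{itemize}
\item[\bf(B)] {\sl Bounded noise. We have $\supp\rho_j\subset[-1,1]$ and $\rho_j(0)>0$, and the series $\sum r_j\varphi_j$ converges in $L^2(J,H^2)$ uniformly in $|r_j|\le1$.}
\item[\bf(W)] {\sl White noise. The variables $\xi_j^k$ are standard normal, and $\{\varphi_j\}$ is an enumeration of the products $h_n(t)\sigma_i(x)$. Here $\{h_n\}$ is the Haar basis of $L^2(J)$, and $\{\sigma_i\}\subset H^4\cap H_0^1$ is a finite or countable family with $\sum\|\sigma_i\|_{H^4}^2<\infty$.}
\end{itemize}
Under (W), the primitives of the partial sums of~\eqref{noise} converge a.s.\ in $C(J,H^4)$, and $\eta=a\sum\dot\beta_i\sigma_i$ with independent Brownian motions~$\beta_i$. In both cases, $T_k=\sS(T_{k-1},\eta_k)$ is a Markov process in~$H$. We denote its transition function by $P_k$ and its Markov operators by $\PPPP_k$ and~$\PPPP_k^*$.

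\begin{definition}\label{d-sat}
A subspace $\FF\subset C_0^\infty(D)$ is {\it saturating\/} if there are a ball $\OO\subset D$ and a set $\GG\subset\FF$ such that $B(\sigma,\sigma)\in\FF$ for $\sigma\in\GG$, and any closed subspace $Z\subset H$ satisfying
\begin{equation}\label{Z}
\FF\subset Z,\qquad L_\sigma\bigl(Z\cap C_0^\infty(D)\bigr)\subset Z\quad\text{for }\sigma\in\GG
\end{equation}
contains $L^2(\OO)$.
\end{definition}

This notion does not depend on $\Ra$, $T_b$, $T_u$, and it is preserved when $\FF$ is enlarged. The space $C_0^\infty(\OO)$ is trivially saturating.

\begin{theorem}\label{t-seven}
For any non-empty open set $\omega\subset D$, there is a saturating subspace $\FF\subset C_0^\infty(\omega)$ with $\dim\FF\le7$.
\end{theorem}

Let $E$ be the closed span of $\{\varphi_j\}$ in $L^2(J\times D)$. We impose one of the following two hypotheses.
\begin{itemize}
\item[\bf(N$_1$)] {\sl $E\supset L^2(I\times\OO)$ for some open interval $I\subset J$ and some ball $\OO\subset D$.}
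\item[\bf(N$_2$)] {\sl $E=L^2(J,\FF)$, where $\FF$ is a finite-dimensional saturating space. In case {\rm(B)}, we also require that the sets $\supp\rho_j$ be intervals and that the noise be observable.}
\end{itemize}
The notion of observability is adapted from~\cite{KNS1}. Let $W_i(t)$ be the coordinates of $W(t)=\int_0^t\eta$ in a basis of~$\FF$. The noise is {\it observable\/} if, with probability~$1$,
\begin{equation}\label{obs}
\alpha_i\in C^1(0,1)\ \text{ and }\ \sum\nolimits_i\alpha_iW_i\in C^1(0,1)\quad\Longrightarrow\quad\alpha_i\equiv0\ \text{ for all }i.
\end{equation}

\begin{remark}\label{r-obs}
A white noise in $\FF$ is observable. Indeed, almost surely the dyadic covariations of $W_i$ and $W_l$ equal $q_{il}t$, with a positive definite matrix $(q_{il})$. The quadratic variation of $\sum\alpha_iW_i$ is then $\int\sum q_{il}\alpha_i\alpha_l\,\dd t$, while that of a $C^1$ function is zero.

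For a bounded example, take a basis $\{\sigma_i\}$ of $\FF$ and distinct points $t_{in}\in(0,1)$ forming a dense set for each~$i$. Let $\varphi_j$ run through the functions $2^{-n}\mathbf 1_{[0,t_{in}]}(t)\sigma_i$. At $t_{in}$ only $\dot W_i$ has a jump, so the premise of~\eqref{obs} forces $\alpha_i(t_{in})=0$.
\end{remark}

\begin{theorem}\label{t-mix}
Suppose that {\rm(N$_1$)} or {\rm(N$_2$)} holds. In case {\rm(W)}, let $a>0$ be arbitrary. In case {\rm(B)}, let $a\ge a^*$, where $a^*$ is sufficiently large. Then the following assertions hold.
\begin{description}
\item[Uniqueness.] There is a unique stationary measure $\mu$, and $\mu(H^2\cap\HH)=1$.
\item[Exponential mixing.] There are $C,\gamma>0$ such that, for any probability measure $\lambda$ on~$H$,
\begin{equation}\label{mix}
\|\PPPP_k^*\lambda-\mu\|_L^*\le Ce^{-\gamma k}\Bigl(1+\int_H\|T\|\,\lambda(\dd T)\Bigr),\qquad k\ge1.
\end{equation}
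\end{description}
\end{theorem}

Hypothesis~(D) of~\cite{FS} implies (B) and (N$_1$), so the main theorem of that paper is a particular case.

We now turn to small amplitudes. Let $\bar T=T_b+x_3(T_u-T_b)$ be the conduction state. The unforced equation linearised at $\bar T$ is $\p_tS=AS$, where $AS=\Delta S+(T_b-T_u)M_3(S)$ with the Dirichlet condition. The operator $A$ is self-adjoint, depends only on $R=\Ra\,(T_b-T_u)$, and increases with~$R$. Let $R_c$ be the largest $R$ for which $A\le0$.

\begin{theorem}\label{t-small}
{\rm(i)} If $R\le R_c$, then Theorem~\ref{t-mix} holds in case {\rm(B)} for every $a>0$.

{\rm(ii)} There is $R_1>R_c$ with the following property. If $R_c<R<R_1$, then there is $\delta>0$ such that, for any i.i.d.\ forces $\eta_k\in L^2(J\times D)$ satisfying $\sup_t\|\eta_k(t)\|\le\delta$ almost surely, the Markov process has at least two stationary measures with disjoint supports.
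\end{theorem}

The noise of~\cite{FS} is bounded in $H^1(J,H)$. Hence, by~(ii), the theorem of that paper becomes false if the hypothesis on the amplitude is omitted.

We derive Theorem~\ref{t-mix} from the abstract Theorem~\ref{t-abs}. The latter requires a moment bound~(H$_1$), the possibility of bringing two trajectories together~(H$_2$), and almost sure density of the image of the derivative~(H$_3$). The saturation property enters both (H$_2$) and~(H$_3$), in each case through a subspace satisfying~\eqref{Z}.

\section{Proof of exponential mixing}\label{s-mixing}
\subsection{Reduction to Theorem~\ref{t-abs}}
We apply Theorem~\ref{t-abs} with $V=H^1$, regarding $\sS$ as a function of $T_0$ and the coefficients $\xi=(\xi_j^1)_{j\ge1}$. The required differentiability follows from Proposition~\ref{p-wp}. Let us check~(H$_1$).

Under (B) we have~\eqref{energy}. Under (W), It\^o's formula and~\eqref{hopf} give
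$$
\dd\|S\|^2+\|\nabla S\|^2\dd t\le C\,\dd t+2\langle S,\dd W\rangle.
$$
Multiplying by $e^t$ and using the inequality $\pi\|S\|\le\|\nabla S\|$, we obtain in both cases
$$
e\|S(1)\|^2+\frac12\int_0^1\|\nabla S\|^2\dd t\le\|S(0)\|^2+C+N.
$$
Here $N=0$ under (B). Under (W), $N$ is the terminal value of a continuous local martingale whose quadratic variation is at most $C\int_0^1\|\nabla S\|^2\dd t$. Therefore $\E\exp\bigl(s(N-\frac14\int_0^1\|\nabla S\|^2\dd t)\bigr)\le1$ for small $s>0$. Since $e>2$, there are $\nu,c>0$ such that
$$
\E\exp\bigl(2\nu\|T(1)\|^2+c\|T\|_{L^2(J,H^1)}^2\bigr)\le Ce^{\nu\|T_0\|^2}.
$$
Together with~\eqref{linest}, this gives (H$_1$).

The function $T-\bar T$ solves the Dirichlet heat equation with the right-hand side $\eta-B(T,T)$, and $B(T,T)\in L^2(\frac12,1;H_0^1)$. Since the noise is $H_0^1$-valued, maximal regularity (deterministic or stochastic) shows that $T(1)\in H^2\cap\HH$ almost surely. Thus it remains to prove (H$_3$) and (H$_2$), which is done in Sections~\ref{s-density} and~\ref{s-sync}.

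\subsection{Global approximate controllability}
Fix a saturating space $\FF$, of finite or infinite dimension. We say that $T'$ is {\it reachable from $T$ within time~$t$\/} if it lies in the $H$-closure of the states attained from $T$ at times $\le t$ by piecewise constant $\FF$-valued forces. By continuous dependence on the initial state, such transitions can be concatenated, and their times add. We write $T\rightsquigarrow T'$ if $T'$ is reachable within every time $t>0$. This relation is transitive and closed in~$T'$.

\begin{proposition}\label{p-control}
We have $T\rightsquigarrow T'$ for all $T,T'\in H$.
\end{proposition}

\begin{proof}
We use the scaling and saturation method, which goes back to Agrachev and Sarychev~\cite{AS}; see also~\cite{GHM}. The idea of moving the fluid through the control region by a large auxiliary flow comes from Coron's return method; cf.~\cite{NR,Ris}. Consider the closed subspace
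$$
Z=\{g\in H:\ T\rightsquigarrow T+rg\text{ for all }T\in H,\ r\in\R\}.
$$
We must show that $Z=H$. Applying the force $g/t$ for a short time~$t$, and using Proposition~\ref{p-wp} with $W(s)=sg/t$, we see that $\FF\subset Z$.

\smallskip
{\it Step 1: Stirring.} Let $\sigma\in C_0^\infty(D)$. The operator $L_\sigma$ is the sum of the transport operator $B(\sigma,\cdot)$, whose smooth vector field vanishes on~$\p D$, and the bounded operator $B(\cdot,\sigma)$. Hence the equation
\begin{equation}\label{stir}
\p_sY=\Delta\sigma-L_\sigma Y
\end{equation}
defines a group $\Gamma_\sigma^s$ of affine maps of~$H$, with linear part $e^{-sL_\sigma}$, which also acts continuously on~$\HH$. We claim that
\begin{equation}\label{claim}
\sigma,\ B(\sigma,\sigma)\in Z\quad\Longrightarrow\quad T\rightsquigarrow\Gamma_\sigma^s(T)\ \text{ for all }T\in H,\ s\in\R.
\end{equation}
Since $\Gamma_\sigma^{-s}=\Gamma_{-\sigma}^s$, we may assume that $s>0$. After an arbitrarily short free evolution, we may also assume that $T\in\HH$.

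For a large $\lambda$, translate $T$ by $\lambda\sigma$, apply the constant force $g=\lambda^2B(\sigma,\sigma)$ for the time $s/\lambda$, and translate by $-\lambda\sigma$. The result is reachable within any time greater than $s/\lambda$. Indeed, $W(t)=tg$ is a uniform limit of step functions, and the corresponding solutions alternate free evolution with translations by elements of~$Z$. The result equals $Y^\lambda(s)$, where
$$
\p_sY^\lambda=\Delta\sigma-L_\sigma Y^\lambda+\lambda^{-1}\bigl(\Delta Y^\lambda-B(Y^\lambda,Y^\lambda)\bigr),\qquad Y^\lambda(0)=T.
$$
Let $Y$ solve~\eqref{stir} with $Y(0)=T$, and let $v=Y^\lambda-Y\in H_0^1$. By~\eqref{B},
\begin{align*}
\tfrac12\p_s\|v\|^2&=-\langle B(v,\sigma),v\rangle-\lambda^{-1}\bigl(\|\nabla v\|^2+\langle\nabla Y,\nabla v\rangle+\langle B(Y+v,Y),v\rangle\bigr)\\
&\le C\|v\|^2+C\lambda^{-1}.
\end{align*}
Hence $Y^\lambda(s)\to\Gamma_\sigma^s(T)$ as $\lambda\to\infty$, which proves~\eqref{claim}.

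\smallskip
{\it Step 2: Saturation.} Let $\sigma$ be as in~\eqref{claim} and let $g\in Z$. Then
$$
T\rightsquigarrow\Gamma_\sigma^{-s}(T)\rightsquigarrow\Gamma_\sigma^{-s}(T)+g\rightsquigarrow T+e^{-sL_\sigma}g,
$$
so that $e^{-sL_\sigma}Z\subset Z$. Taking $\sigma\in\GG$ and differentiating at $s=0$, we obtain~\eqref{Z}. Therefore $Z\supset L^2(\OO)$.

It follows that every $\sigma\in C_0^\infty(\OO)$ satisfies the premise of~\eqref{claim}. For such~$\sigma$, the range of $B(\cdot,\sigma)$ lies in $L^2(\OO)\subset Z$. If $g(s)$ solves the transport equation $\p_sg+B(\sigma,g)=0$ with $g(0)\in Z$, then
$$
g(s)=e^{-sL_\sigma}g(0)+\int_0^se^{-(s-r)L_\sigma}B(g(r),\sigma)\,\dd r\in Z.
$$
Thus $Z$ is invariant under the group $G$ of diffeomorphisms of $D$ generated by the flows of $M(\sigma)$, $\sigma\in C_0^\infty(\OO)$. In particular, $Z\supset L^2(\gamma(\OO))$ for all $\gamma\in G$. If $G$ is transitive, then a partition of unity gives $Z\supset C_0^\infty(D)$, and we are done.

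\smallskip
{\it Step 3: Transitivity.} By the inverse function theorem and the connectedness of~$D$, it suffices to show that, for any $x^0\in D$, the vectors $M(\sigma)(x^0)$, $\sigma\in C_0^\infty(\OO)$, span~$\R^3$. Suppose they are orthogonal to a vector~$\boldsymbol e$. The functional $\sigma\mapsto\boldsymbol e\cdot M(\sigma)(x^0)$ is continuous on $H$ and is represented by some $f\in H$, which vanishes in~$\OO$. By~\eqref{local},
$$
\langle f,\Delta^2\phi\rangle=\Ra\,\boldsymbol e\cdot(\VV\phi)(x^0)\quad\text{for }\phi\in C_0^\infty(D).
$$
So $f$ is biharmonic, and hence analytic, in the connected set $D\setminus\{x^0\}$. Therefore $f=0$. As $(\VV\phi)(x^0)$ is an arbitrary vector, $\boldsymbol e=0$.
\end{proof}

\subsection{Density of the image of the derivative}\label{s-density}
The following result is proved in Section~\ref{s-uc}.

\begin{proposition}\label{p-uc}
Let $T$ be a solution as in Proposition~\ref{p-wp} satisfying~\eqref{H3}. If a solution $\psi$ of~\eqref{adj}, \eqref{w} vanishes on a non-empty open subset of $J\times D$, then $\psi(1)=0$.
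\end{proposition}

Let us verify (H$_3$). Note that~\eqref{H3} holds almost surely, with $W=0$ under (B) and $\zeta=0$ under~(W). Suppose that $\psi(1)\in H$ is orthogonal to all the derivatives $\p\sS/\p\xi_j$. By~\eqref{dual}, the corresponding solution $\psi$ is orthogonal to~$E$. Under (N$_1$), this means that $\psi=0$ on $I\times\OO$, and Proposition~\ref{p-uc} gives $\psi(1)=0$ for every realisation of the noise.

Under (N$_2$), we fix a realisation for which~\eqref{obs} holds and argue in the spirit of~\cite{MP,KNS1}. The closed subspace
$$
Z=\{g\in H:\ \langle\psi(t),g\rangle=0\text{ for all }t\in(0,1)\}
$$
contains $\FF$. It suffices to prove~\eqref{Z}, for then $\psi=0$ on $(0,1)\times\OO$.

Let $\{\sigma_i\}$ be a basis of $\FF$, and write $T=Y+W$ with $W=\int_0^t\eta=\sum W_i\sigma_i$. For $g\in C_0^\infty(D)$, equation~\eqref{adj} gives
$$
-\p_t\langle\psi,g\rangle=\langle\psi,\Delta g-L_gT\rangle,
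$$
so that $\langle\psi,g\rangle\in C^1(0,1)$. If in addition $g\in Z$, then
\begin{equation}\label{bracket}
\sum_i\langle\psi,L_{\sigma_i}g\rangle W_i=\langle\psi,\Delta g\rangle-b(\psi,Y),\qquad b(\psi,Y):=\langle\psi,L_gY\rangle.
\end{equation}
As $L_{\sigma_i}g\in C_0^\infty(D)$, the coefficients on the left belong to $C^1(0,1)$. We claim that so does $b(\psi,Y)$.

The form $b$ is bounded on $H\times H^1$ and, by~\eqref{B}, on $H^1\times H$. The functions $\p_t\psi+\Delta\psi$ and $\p_tY-\Delta Y$ are continuous from $(0,1)$ to~$H$. Hence $b(\psi,Y)$ is locally absolutely continuous, and its derivative differs by a continuous function from $b(\psi,\Delta Y)-b(\Delta\psi,Y)$. Setting $U=M(g)$ and using that $\diver U=0$ and $U|_{\p D}=0$, we can write this difference as
$$
\sum_{i,j}\int_D(\p_iU_j+\p_jU_i)\,\p_i\psi\,\p_jY\,\dd x+\langle\psi,B(\Delta Y,g)\rangle+\langle\nabla\psi,\nabla B(Y,g)\rangle.
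$$
This is a continuous function of $(\psi,Y)\in H^1\times H^1$, and therefore of~$t$. The claim follows. Applying~\eqref{obs} to~\eqref{bracket}, we get $L_{\sigma_i}g\in Z$ for all~$i$, which proves~\eqref{Z} and~(H$_3$).

\subsection{Bringing two trajectories together}\label{s-sync}
We first note that, for any $T,T'\in H$ and $\e>0$, there is a finite linear combination $\zeta$ of the functions $\varphi_j$ such that
\begin{equation}\label{close}
\|\sS(T',\zeta)-\sS(T,0)\|<\e.
\end{equation}
Indeed, take $\FF=C_0^\infty(\OO)$ under (N$_1$) and $I=(0,1)$ under (N$_2$). Starting at some $t_0\in I$, use Proposition~\ref{p-control} to steer the second trajectory close to the first in a very short time, and then let it evolve freely. This control belongs to~$E$, and we approximate it in $L^2(J\times D)$.

Under (W), the primitive of any such combination belongs to the support of the law of~$W$. Hence one step with zero force followed by~\eqref{close} gives~(H$_2$).

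Under (B), the support of the law of $\eta_k$ is the compact set
$$
\KK_a=\Bigl\{a\sum\nolimits_jr_j\varphi_j:\ r_j\in\supp\rho_j\Bigr\}.
$$
It contains $0$, and it contains any given finite combination of the $\varphi_j$ when $a$ is large. However, $a^*$ must not depend on the accuracy $\e$ in~(H$_2$). We therefore introduce a reference noise of amplitude~$1$ with densities~$\rho_j^0$. Under (N$_2$) we take $\rho_j^0=\rho_j$. Under (N$_1$) we take $C^1$ densities that are positive at $0$ and whose supports are intervals contained in $\supp\rho_j$. In both cases the support $\KK^0$ of the reference noise lies in $\KK_a$ for all $a\ge1$.

The reference noise satisfies (H$_1$) and (H$_3$). Let $d^0$ be the metric provided for it by Lemma~\ref{l-contr}. If $d^0(T,T')<1$, then by~\eqref{contr} we can apply two forces from $\KK^0$ to each of the two points and reduce their distance to at most $\frac23d^0(T,T')$. By iteration, the distance can be made arbitrarily small in an even number of steps, and by~\eqref{energy} the trajectories stay bounded.

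Now let $T,T'\in H$ be arbitrary. An odd number of steps with zero force brings both points to~$X_0$. By~\eqref{close} and compactness, there is a finite set of finite combinations~$\zeta$, independent of~$a$, such that any pair $(T,T')\in X_0\times X_0$ satisfies $d^0(\sS(T,0),\sS(T',\zeta))<1$ for one of them. Choose $a^*\ge1$ so that these forces belong to $\KK_a$ for $a\ge a^*$. Then (H$_2$) holds, and Theorem~\ref{t-mix} is proved.

\section{Propagation of the noise}\label{s-prop}
\subsection{Proof of Theorem~\ref{t-seven}}
Let $\OO$ be a ball of radius $\rho$ with $\overline\OO\subset\omega$, and place the origin at its centre. We construct $\sigma_1,\dots,\sigma_4\in C_0^\infty(\omega)$ and set $\GG=\{\sigma_1,\sigma_2,\sigma_3\}$. The space $\FF$ is spanned by these four functions and $B(\sigma_i,\sigma_i)$, $i=1,2,3$. Let $Z$ be a closed subspace satisfying~\eqref{Z}, and let
$$
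\MM=\{\phi\in C_0^\infty(D):\ \supp\phi\subset\overline\OO,\ \Delta^2\phi\in Z\}.
$$
If a smooth function is the $H^4$-limit of elements of~$\MM$, then it belongs to~$\MM$.

\smallskip
{\it Step 1: Rigid motions.} Take $\chi\in C_0^\infty(\omega)$ supported in a slightly larger ball and equal to $1$ near $\overline\OO$. Set $\sigma_i=\Delta^2(\chi P_i)$, $i=1,2$, where
$$
P_1=-\tfrac12x_2x_3^2-\tfrac16x_2^3,\qquad P_2=\tfrac12x_1x_3^2+\tfrac16x_1^3+x_2x_3.
$$
Near $\overline\OO$ we have $\sigma_i=0$ and, by~\eqref{local}, $M(\sigma_i)=\Ra\,X_i$ with
$$
X_1=x_2\p_3-x_3\p_2,\qquad X_2=x_3\p_1-x_1\p_3+\p_2.
$$
Let $\phi\in\MM$. By~\eqref{local}, $M(\Delta^2\phi)$ is supported in $\overline\OO$, so that $B(\Delta^2\phi,\sigma_i)=0$. Since $X_i$ commutes with $\Delta$, we get $L_{\sigma_i}\Delta^2\phi=\Ra\,\Delta^2X_i\phi$. Thus $\MM$ is invariant under $X_1$ and $X_2$. We have
$$
X_3:=[X_2,X_1]=x_1\p_2-x_2\p_1+\p_3,\qquad[X_2,X_3]=-X_1-2\p_1,
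$$
as well as $[\p_1,X_2]=-\p_3$ and $[\p_1,X_3]=\p_2$. Hence $\MM$ is invariant under all infinitesimal translations and rotations.

\smallskip
{\it Step 2: A cyclic vector.} Let $q(|x|^2)$ be a smooth function that is positive in $\OO$ and zero outside. Let $p_l$ be a polynomial of degree $l$ such that $g=(qp_l)(|x|^2)$ is orthogonal to $|x|^{2j}$ for $j<l$. If $l\ge1$, then by Newton's theorem the potential of $g$ is a smooth radial function supported in~$\overline\OO$. Integration by parts shows that it is orthogonal to $|x|^{2j}$ for $j<l-1$. Iterating, we find smooth radial functions $f_l$ supported in $\overline\OO$ with
$$
\Delta^lf_l=(qp_l)(|x|^2),\qquad l\ge0.
$$
Set $g_l=(\p_1+i\p_2)^lf_l$, choose $\e_l>0$ with $\e_l\|g_l\|_{H^{l+4}}\le e^{-l^2}$, and define
$$
\sigma_4=\Delta^2\phi_4,\qquad\phi_4=\sum_{l\ge0}\e_l\operatorname{Re}g_l.
$$
Then $\phi_4\in\MM$. The rotation field $X=x_1\p_2-x_2\p_1$ satisfies $Xg_l=ilg_l$. Therefore, for $s\in\R$,
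$$
\sum_{l\ge0}\e_l\operatorname{Re}(e^{ils}g_l)=\sum_{n\ge0}\frac{s^n}{n!}X^n\phi_4\in\MM,
$$
the series converging in~$H^4$. Taking Fourier coefficients in~$s$, we see that $\operatorname{Re}g_l$ and $\operatorname{Im}g_l$ belong to~$\MM$. Applying $(\p_1-i\p_2)^l$, we get $(\p_1^2+\p_2^2)^lf_l\in\MM$.

The functions $P(\p)f_l$, with $P$ homogeneous of degree~$2l$, form a finite-dimensional rotation-invariant space. Its intersection with $\MM$ is invariant under infinitesimal rotations, and hence under~$SO(3)$. The average of $(\p_1^2+\p_2^2)^lf_l$ over $SO(3)$ is a positive multiple of $\Delta^lf_l$. So $(qp)(|x|^2)\in\MM$ for every polynomial~$p$.

By the Weierstrass theorem, $h(|x|^2)\in\MM$ for every smooth $h$ on $[0,\infty)$ supported in $[0,\rho^2)$. This class contains $\tilde h(r)=-\int_r^\infty h$, and
$$
2x_jx^\alpha h(|x|^2)=\p_j\bigl(x^\alpha\tilde h(|x|^2)\bigr)-(\p_jx^\alpha)\,\tilde h(|x|^2).
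$$
By induction, $x^\alpha h(|x|^2)\in\MM$ for all multi-indices~$\alpha$. A second application of the Weierstrass theorem gives $C_0^\infty(\OO)\subset\MM$.

\smallskip
{\it Step 3: Excluding biharmonic functions.} Choose disjoint closed balls $K$ and $K_\alpha$, $|\alpha|\le6$, in~$\OO$. Let $\phi_3$ be a smooth function supported in $\bigcup K_\alpha$ that coincides with $x^\alpha$ near the centre of~$K_\alpha$. Let $m$ be a smooth function supported in~$K$ with $\int m=1$. Set $\sigma_3=\Delta^2\phi_3+m$.

Let $f\in Z^\bot$. By Step~2, $f$ is biharmonic, and hence analytic, in~$\OO$. By~\eqref{Z}, it is also orthogonal to $L_{\sigma_3}\Delta^2\phi$ for $\phi\in C_0^\infty(\OO)$. In view of~\eqref{B} and~\eqref{local}, this means that
$$
\Delta^2B(\sigma_3,f)+\Ra\,\VV^*(\sigma_3\nabla f)=0\quad\text{in }\OO,
$$
where $\VV^*F=\p_3\diver F-\Delta F_3$. In $\OO\setminus K$, this relation takes the form
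$$
\Ra\,\mathcal P\phi_3+\Delta^2B(m,f)=0,\qquad\mathcal P\phi:=\Delta^2(\nabla f\cdot\VV\phi)+\VV^*\bigl((\Delta^2\phi)\nabla f\bigr).
$$
The field $M(m)$ is biharmonic outside~$K$. So $\Delta^2B(m,f)$ is analytic in the connected set $\OO\setminus K$. It vanishes there outside $\supp\phi_3$, and hence identically.

Consequently, $\mathcal Px^\alpha=0$ near the centre of $K_\alpha$ and, by analyticity, in the whole of~$\OO$. An operator of order at most six that annihilates all polynomials of degree at most six is zero. The sixth-order part of $\mathcal P$ is
$$
2\bigl((\p_1f)\,\p_1\p_3+(\p_2f)\,\p_2\p_3-(\p_3f)(\p_1^2+\p_2^2)\bigr)\Delta^2,
$$
so $f$ is constant in~$\OO$. The constant equals $\langle f,\sigma_3\rangle=0$. Thus $Z\supset L^2(\OO)$, and the proof is complete.\qed

\subsection{Proof of Proposition~\ref{p-uc}}\label{s-uc}
In~\cite{FS}, the estimates of~\cite{FL} are applied to the full adjoint velocity, which is first determined on a layer by Fourier analysis. We work instead with the scalar~$w$ alone.

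\smallskip
{\it Step 1: An equation for $w$.} Take $g=\Delta^2\phi$ in~\eqref{w} and use~\eqref{local}. This gives
\begin{equation}\label{bih}
\Delta^2w=\Ra\,\et\cdot\curl(\nabla\psi\times\nabla T)\quad\text{in }D.
\end{equation}
By~\eqref{H3}, locally $\nabla T\in L^\infty_{t,x}$ and $\nabla^2T\in L_t^\infty L^6$. Hence the right-hand side of~\eqref{bih} is locally square integrable, and $w\in L^2_tH^4$ locally in $(0,1)\times D$.

\smallskip
{\it Step 2: Doubling a ball.} Let $\OO_r$ be the ball of radius $r$ about a point of~$D$, which we take for the origin. Suppose that $\overline\OO_{4\rho}\subset D$ and that $\psi=0$ on $I\times\OO_\rho$, where $I\subset J$ is an open interval. By~\eqref{adj}, $w=0$ on the same set. We claim that $\psi=0$ on $I\times\OO_{2\rho}$.

Fix $t_0\in I$, a small $\delta>0$, and $\chi\in C_0^\infty(I\times\OO_{4\rho})$ equal to $1$ for $|t-t_0|\le\delta$, $|x|\le3\rho$. Set
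$$
\vartheta=\frac1{|x|}-\frac{(t-t_0)^2}{\rho\delta^2},\qquad z=\chi\psi,\qquad N=\sum_{j=0}^2s^{2-j}\|e^{s\vartheta}\nabla^jz\|,
$$
where $s$ is large and the norms are taken in space-time. On the set where $|x|\ge\rho$ and $\chi\ne1$, we have $\vartheta\le1/(3\rho)$. So all terms containing a derivative of $\chi$ have weighted norms $O(e^{s/(3\rho)})$.

Apply Lemma~\ref{l-carleman} with $\beta=1$ to $e^{-s(t-t_0)^2/(\rho\delta^2)}z$. Since $M(T)$ is bounded, we obtain from~\eqref{adj}
$$
N\le Cs^{1/2}\bigl(s\|e^{s\vartheta}z\|+\|e^{s\vartheta}\nabla z\|+\|e^{s\vartheta}\chi w\|+e^{s/(3\rho)}\bigr).
$$
Applying the lemma twice with $\beta=0$ and using~\eqref{bih}, we get
\begin{align*}
s^3\|e^{s\vartheta}\chi w\|&\le C\|e^{s\vartheta}\Delta^2(\chi w)\|\\
&\le C\bigl(\|e^{s\vartheta}\nabla^2z\|+\|e^{s\vartheta}\nabla z\|_{L^2_tL^3}+e^{s/(3\rho)}\bigr)\le C\bigl(N+e^{s/(3\rho)}\bigr),
\end{align*}
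where the last step uses the embedding $H^1\subset L^3$. Hence $N\le Cs^{-1/2}N+Cs^{1/2}e^{s/(3\rho)}$. Letting $s\to\infty$, we conclude that $z=0$ wherever $\vartheta>1/(3\rho)$. This set contains a neighbourhood of $\{t_0\}\times(\OO_{2\rho}\setminus\OO_\rho)$, and the claim follows.

\smallskip
{\it Step 3: Conclusion.} Suppose that $\psi$ vanishes for $t\in I$ near a point $x\in D$. By repeated doubling, it vanishes for $t\in I$ in the ball about $x$ of radius $\frac14\operatorname{dist}(x,\p D)$. The set of such points $x$ is therefore open and closed, so that $\psi=0$ on $I\times D$.

On compact subintervals of $(0,1)$ we have $\|\p_t\psi+\Delta\psi\|\le C\|\psi\|_{H^1}$. By the backward uniqueness theorem~\cite{BT}, a function in $L_t^2(H^2\cap H_0^1)\cap H^1_tH$ that satisfies this inequality and vanishes at one instant vanishes identically. So $\psi=0$ on $(0,1)$, and $\psi(1)=0$ by continuity.\qed

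\section{Bounded noise of small amplitude}\label{s-small}
In this section we prove Theorem~\ref{t-small}. Dividing $T$ by $T_b-T_u$, we may assume that $T_b-T_u=1$ and $\Ra=R$. Then $S=T-\bar T$ satisfies
\begin{equation}\label{eqS}
\p_tS=AS-B(S,S)+\eta,\qquad S|_{\p D}=0.
\end{equation}
The quartic form studied below goes back to the weakly nonlinear analysis of Schl\"uter, Lortz, and Busse~\cite{SLB}. We need an exact inequality for its coefficients.

\subsection{Critical modes}
Write $x=(x',x_3)$. ``Even'' and ``odd'' refer to the reflection $x_3\mapsto1-x_3$, which commutes with~$A$. If $f$ is a function on $\T^2$ with $-\Delta f=\kappa f$, $\kappa>0$, then the computation leading to~\eqref{local} gives
\begin{equation}\label{mode}
M(f\Theta)=R\bigl(\kappa^{-1}\Psi'\,\nabla f,\ \Psi f\bigr),\qquad(\p_3^2-\kappa)^2\Psi=\kappa\Theta,\quad\Psi\in H_0^2(0,1).
\end{equation}
Thus $A$ splits into the blocks $A_\kappa\Theta=\Theta''-\kappa\Theta+R\Psi$, where $\kappa=|k|^2$, $k\in\Z^2$, and $A_0=\p_3^2$. Let $\theta_n$ be the coefficients of $\Theta$ in the basis $\sqrt2\sin(n\pi x_3)$, and let $\gamma_n=\kappa+n^2\pi^2$. The next lemma is proved in Section~\ref{s-crit}.

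\begin{lemma}\label{l-crit}
For any $\kappa\ge0$,
\begin{equation}\label{twosided}
\sum_n\bigl(\gamma_n-R\kappa\gamma_n^{-2}\bigr)\theta_n^2\le-\langle A_\kappa\Theta,\Theta\rangle\le\sum_n\gamma_n\theta_n^2.
\end{equation}
Moreover, $R_c<1710$. For $R_c\le R\le1710$, all the blocks with $\kappa=|k|^2\ne10$ are negative definite, and $A_{10}$ has exactly one non-negative eigenvalue, which is simple and has an even eigenfunction.
\end{lemma}

Denote this eigenvalue by $\e^2$ and the normalised eigenfunction by~$\Theta$, and let $\Psi$ be given by~\eqref{mode}. They depend continuously on~$R$, and $\e=0$ exactly when $R=R_c$. The corresponding eigenspace of $A$ is
$$
\mathcal N=\{f\Theta:f\in\EE\},\qquad\EE=\{f:\T^2\to\R:\ -\Delta f=10f\}.
$$
On $\mathcal N^\bot$ we have $A\le-c$, uniformly in $R\in[R_c,1710]$. For $f,g\in\EE$,
\begin{equation}\label{Bfg}
B(f\Theta,g\Theta)=R\bigl(fg\,\Psi\Theta'+\tfrac1{10}\nabla f\cdot\nabla g\,\Psi'\Theta\bigr).
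\end{equation}
This function is symmetric in $(f,g)$. It is odd, and hence orthogonal to~$\mathcal N$. For $\phi=f\Theta$, we define
$$
h(\phi)=A^{-1}B(\phi,\phi),\qquad Q(f)=-\langle h(\phi),B(\phi,\phi)\rangle.
$$
We claim that, for $\phi_1=g\Theta\in\mathcal N$,
\begin{equation}\label{grad}
\bigl\langle B(\phi,h(\phi))+B(h(\phi),\phi),\phi_1\bigr\rangle=\tfrac14DQ(f)g.
\end{equation}
Indeed, by~\eqref{B}, the first term equals $-\langle h(\phi),B(\phi,\phi_1)\rangle$, which is $\frac14DQ(f)g$ by the symmetry of~\eqref{Bfg}. The second equals $\frac12\int M(h)\cdot(\phi_1\nabla\phi-\phi\nabla\phi_1)$. The field in parentheses is $\Theta^2(g\nabla f-f\nabla g,0)$, which is horizontal and divergence-free. By~\eqref{mode}, the horizontal part of $M(h)$ is a gradient in~$x'$. So the second term vanishes.

\subsection{Two families of minimisers}
The wave vectors of $\EE$ are $\pm k_j$, where
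$$
k_1=(3,1),\quad k_2=(-1,3),\quad k_3=(1,3),\quad k_4=(3,-1).
$$
Let $\EE'$ be the subspace corresponding to $\pm k_1,\pm k_2$, and let $\EE''$ correspond to $\pm k_3,\pm k_4$.

\begin{lemma}\label{l-min}
Let $R=R_c$. Then $Q(f)\ge c\|f\|^4$. The set of minimisers of $G(f)=\frac14Q(f)-\frac12\|f\|^2$ is the union of two non-empty compact sets, one in $\EE'\setminus\{0\}$ and the other in $\EE''\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $f=\sum_j(z_je^{ik_j\cdot x'}+\bar z_je^{-ik_j\cdot x'})$ and $p_j=|z_j|^2$. For $|r|\le1$, set
$$
F_r=\Psi\Theta'-r\Psi'\Theta,\qquad\ell(r)=\bigl\langle(-A_{20(1+r)})^{-1}F_r,F_r\bigr\rangle.
$$
These are well defined on odd functions by~\eqref{twosided}. By~\eqref{Bfg}, two wave vectors $k,l$ of $\EE$ produce the mode $k+l$ with the profile $RF_r$, where $r=k\cdot l/10$ and $|k+l|^2=20(1+r)$. A non-zero sum $k+l$ determines the pair $\{k,l\}$. Hence, with $r_{ij}=k_i\cdot k_j/10$,
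\begin{align*}
\frac{Q(f)}{4\pi^2R^2}&=4\ell(-1)\Bigl(\sum_jp_j\Bigr)^2+2\ell(1)\sum_jp_j^2+8\sum_{i<j}\bigl(\ell(r_{ij})+\ell(-r_{ij})\bigr)p_ip_j\\
&=\bigl(4\ell(-1)+2\ell(1)\bigr)\Bigl(\sum_jp_j\Bigr)^2+4\sum_{i<j}b(r_{ij})\,p_ip_j,
\end{align*}
where $b(r)=2\ell(r)+2\ell(-r)-\ell(1)$. The function $\Psi\Theta$ vanishes at the endpoints and has a positive integral. So $F_{-1}=(\Psi\Theta)'\ne0$ and $\ell(-1)>0$, which gives the lower bound for~$Q$. In particular, $G$ attains its minimum, which is negative.

We claim that $b(r)>0$ for $r=\frac35$ and $r=\frac45$. Let $F_{r,n}$ be the sine coefficients of~$F_r$, which vanish for odd~$n$, and let $y_n=n^2\pi^2$. For $\kappa=40$ and $n\ge2$, we have $R\kappa\gamma_n^{-2}<68400/79^2<11$. Thus~\eqref{twosided} gives
$$
\ell(1)\le\sum_n\frac{F_{1,n}^2}{y_n+29},\qquad\ell(\pm r)\ge\sum_n\frac{F_{\pm r,n}^2}{y_n+20\pm20r}.
$$
Since $F_1=\frac{1+r}{2r}F_r-\frac{1-r}{2r}F_{-r}$, the Cauchy--Schwarz inequality yields
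$$
F_{1,n}^2\le\Lambda_n\biggl(\frac{F_{r,n}^2}{y_n+20+20r}+\frac{F_{-r,n}^2}{y_n+20-20r}\biggr),
$$
where $\Lambda_n=(17y_n+520)/9$ for $r=\frac35$, and $\Lambda_n=(82y_n+2920)/64$ for $r=\frac45$. In both cases $\Lambda_n<2(y_n+29)$. The functions $F_{\pm r}$ do not both vanish, since $F_{-1}$ is their linear combination. This proves the claim.

If $i\in\{1,2\}$ and $j\in\{3,4\}$, then $|r_{ij}|\in\{\frac35,\frac45\}$. Along the line $(p_i+s,p_j-s)$, the norm of $f$ is constant and $Q$ is strictly concave in~$s$. So $p_ip_j=0$ at any minimiser, which therefore lies in $\EE'\cup\EE''$. The symmetry $x_1\leftrightarrow x_2$ preserves $G$ and exchanges the two subspaces.
\end{proof}

\subsection{Proof of Theorem~\ref{t-small}}
{\it Assertion\/}~(i). The amplitude was used only for (H$_2$). Since $0\in\KK_a$, it suffices to show that every solution of~\eqref{eqS} with $\eta=0$ tends to zero. We have $\p_t\|S\|^2=2\langle AS,S\rangle\le0$, and trajectories are precompact. By LaSalle's principle, the solutions in an $\omega$-limit set stay in $\ker A$. For $R<R_c$, this kernel is trivial. For $R=R_c$, such a solution has the form $S=f(t)\Theta$ and satisfies $\p_tS=-B(S,S)$. The left-hand side is even and the right-hand side is odd, so both vanish. Hence $Q(f)=0$ and $f=0$.

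\smallskip
{\it Assertion\/}~(ii). By Lemma~\ref{l-min} and Sard's theorem, there is a regular value $m$ of~$G$, slightly above the minimum, such that $\{G\le m\}$ is the disjoint union of two non-empty compact sets $\CC'$ and~$\CC''$. Let $R>R_c$ be close to $R_c$, so that $\e$ is small, and suppose that $\|\eta(t)\|\le\e^4$. Decompose the solution as
$$
S=\phi+h(\phi)+g,\qquad\phi=\e f\Theta,\quad f\in\EE,\quad g\in\mathcal N^\bot.
$$
Assume that $f$ lies in a fixed bounded set and that $\|g\|\le2\e^{5/2}$. Then $\phi=O(\e)$ and $h(\phi)=O(\e^2)$ in~$H^1$.

By~\eqref{B}, the projection of $B$ to $\mathcal N$ is a bounded bilinear map on $H\times H$. Projecting~\eqref{eqS} to $\mathcal N$ and using~\eqref{grad}, we get
$$
\e\dot f=\e^3\bigl(f-\tfrac14\nabla Q(f)\bigr)+O(\e^{7/2}).
$$
The coefficients of $Q$ are continuous in~$R$. Therefore
\begin{equation}\label{fdot}
\dot f=-\e^2\bigl(\nabla G(f)+o(1)\bigr)\quad\text{as }R\to R_c.
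\end{equation}
In particular, $\p_th(\phi)=O(\e^4)$. Next, $AS=\e^2\phi+B(\phi,\phi)+Ag$ and $\langle B(S,g),g\rangle=0$. Testing~\eqref{eqS} with~$g$, and writing $h=h(\phi)$, we obtain
\begin{equation}\label{gdot}
\begin{aligned}
\tfrac12\p_t\|g\|^2&=\langle Ag,g\rangle-\langle B(h+g,\phi)+B(S,h)+\p_th-\eta,g\rangle\\
&\le-c\|g\|^2+C\e^3\|g\|.
\end{aligned}
\end{equation}
For $R$ close to $R_c$, relation~\eqref{fdot} shows that $G(f)$ decreases whenever it is close to~$m$, and~\eqref{gdot} shows that $\|g\|$ decreases whenever it is close to $\e^{5/2}$. Consequently, the two sets
$$
\{S:f\in\CC',\ \|g\|\le\e^{5/2}\},\qquad\{S:f\in\CC'',\ \|g\|\le\e^{5/2}\}
$$
are invariant for every realisation of the noise. They are non-empty, disjoint, closed, and bounded in~$H$, and their images at time~$1$ are precompact by Proposition~\ref{p-wp}. By the Bogolyubov--Krylov argument, each of them carries a stationary measure.\qed

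\section{Appendix}
\subsection{A criterion for exponential mixing}
Let $H$ and $V$ be separable Hilbert spaces, with $V$ compactly embedded in~$H$. Let $\xi=(\xi_j)_{j\ge1}$ be independent random variables with densities $\rho_j\in C^1(\R)$, and let $\sS(u,\xi)\in V$ be a measurable map defined for $u\in H$. We assume that, for almost every~$\xi$ and every~$n$, it is of class $C^1$ in $(u,\xi_1,\dots,\xi_n)\in H\times\R^n$. Write $\p_j=\p/\p\xi_j$. Let $P_k$ and $\PPPP_k$ be associated with the Markov process obtained by iterating $\sS$ with independent copies of~$\xi$.

\begin{theorem}\label{t-abs}
Suppose that the following hypotheses hold.
\begin{itemize}
\item[\bf(H$_1$)] There is $\nu>0$ such that $\Phi(u)=e^{\nu\|u\|^2}$ satisfies, for all $u$ and~$j$,
$$
\E\,\Phi(\sS(u,\xi))^2\bigl(1+\|D_u\sS(u,\xi)\|_{\mathcal L(H,V)}^2+\|\p_j\sS(u,\xi)\|^2\bigr)\le C_j\Phi(u).
$$
\item[\bf(H$_2$)] For any $u,u'\in H$ there is $r>0$ such that, for any $\e>0$, one can find $k\ge1$, $v\in\supp P_{2k}(u,\cdot)$, and $v'\in\supp P_{2k}(u',\cdot)$ with $\|v\|\le r$ and $\|v-v'\|\le\e$.
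\item[\bf(H$_3$)] For any $u\in H$, the vectors $\p_j\sS(u,\xi)$, $j\ge1$, almost surely span a dense subspace of~$H$.
\end{itemize}
Then there is a unique stationary measure $\mu$, and~\eqref{mix} holds for the dual-Lipschitz distance over~$V$.
\end{theorem}

The proof follows the scheme of Hairer and Mattingly~\cite{HM06,HM08} and uses the weak Harris argument of~\cite{HMS}. The use of a purely qualitative hypothesis like (H$_3$) goes back to~\cite{KNS1} for bounded noise. We give the details because we need one statement covering both types of noise.

Let $\varrho(u,u')$ be the infimum of $\int\Phi(\gamma)\|\dot\gamma\|$ over paths $\gamma$ from $u$ to~$u'$. The Kantorovich distance associated with a metric is denoted by the same letter.

\begin{lemma}\label{l-contr}
Under {\rm(H$_1$)} and {\rm(H$_3$)}, there is $\delta>0$ such that the metric $d=\min(1,\varrho/\delta)$ satisfies
\begin{equation}\label{contr}
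d\bigl(P_2(u,\cdot),P_2(u',\cdot)\bigr)\le\tfrac12d(u,u')\quad\text{if }d(u,u')<1.
\end{equation}
Moreover, $d(P_1(u,\cdot),P_1(u',\cdot))\le Cd(u,u')$ for all $u,u'$.
\end{lemma}

\begin{proof}
Consider bounded $C^1$ functions $f$ on $H$ for which $[f]=\sup_u\|Df(u)\|/\Phi(u)$ is finite. By (H$_1$), $\PPPP_1f$ is of class $C^1$, and
\begin{equation}\label{rough}
D\PPPP_1f(u)=\E\,Df(\sS)D_u\sS,\qquad\|D\PPPP_1f(u)\|\le C\Phi(u)^{1/2}[f].
\end{equation}
Integrating $D_u\sS$ along a segment, we also see from (H$_1$) that the measures $P_1(u,\cdot)$ are tight in $H$ for $u$ in a bounded set. Let $\{e_i\}$ be an orthonormal basis of~$H$, and let $\Pi_n$ be the projection onto the span of $e_1,\dots,e_n$.

\smallskip
{\it Step 1: Local estimate.} We claim that, for any compact $\CC\subset H$ and $\e>0$,
\begin{equation}\label{localest}
\|D\PPPP_1f(u)\|\le\e[f]+C_{\e,\CC}\|f\|_\infty,\qquad u\in\CC.
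\end{equation}
Fix $u=u_0$, and consider the vectors $g(\xi_1,\dots,\xi_n)\,\p_j\sS$ with $n\ge j$ and $g\in C_0^\infty(\R^n)$. They span a dense subspace of $L^2(\Phi(\sS)^2\dd\IP;H)$. Indeed, if $Y$ is orthogonal to all of them, then $\langle Y,\p_j\sS\rangle=0$ a.s.\ for each~$j$, and $Y=0$ by~(H$_3$).

The operator $D_u\sS$ is compact on~$H$. By dominated convergence, $\E\,\Phi(\sS)\|D_u\sS(I-\Pi_n)\|\to0$. Approximating the vectors $D_u\sS\,e_i$, $i\le n$, we find a finite sum $\mathcal A$ of operators of the form $\langle\cdot,e_i\rangle\,g\,\p_j\sS(u,\xi)$ such that
$$
\E\,\Phi(\sS)\,\|D_u\sS-\mathcal A\|_{\mathcal L(H)}<\e
$$
at $u=u_0$. By continuity and uniform integrability, the same inequality holds near~$u_0$. An integration by parts in $\xi_j$ gives
$$
\bigl|\E\,g\,Df(\sS)\p_j\sS\bigr|\le\|f\|_\infty\sup_\xi\int_\R|\p_j(g\rho_j)|\,\dd\xi_j.
$$
This proves~\eqref{localest} near $u_0$, and a finite covering of $\CC$ completes the argument.

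\smallskip
{\it Step 2: Global estimate.} Apply the first relation in~\eqref{rough} to $\PPPP_1f$. Use~\eqref{localest} on the event $\{\sS\in\CC\}$ and the second relation in~\eqref{rough} on its complement. By the Cauchy--Schwarz inequality,
$$
\|D\PPPP_2f(u)\|\le C\Phi(u)^{1/2}\Bigl(\bigl(\e+P_1(u,H\setminus\CC)^{1/2}\bigr)[f]+C_{\e,\CC}\|f\|_\infty\Bigr).
$$
Outside a large ball, the factor $\Phi(u)^{1/2}$ is small compared with $\Phi(u)$. Inside it, we take $\e$ small and $\CC$ large. We obtain
$$
[\PPPP_2f]\le\tfrac14[f]+C_*\|f\|_\infty.
$$

\smallskip
{\it Step 3: Duality.} Set $\delta=1/(4C_*)$. Let $f$ be $1$-Lipschitz for~$d$; adding a constant, we may assume that $\|f\|_\infty\le1$. Let $f_n(u)$ be the average of $f\bigl((1-\frac1n)\Pi_nu+\frac1ny\bigr)$ against a smooth probability density in~$y$, supported in the unit ball of $\Pi_nH$. Then $f_n\in C^1$ and $f_n\to f$ pointwise. By convexity of $\|\cdot\|^2$, we have $[f_n]\le e^{\nu/n}/\delta$. Hence
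$$
|\PPPP_2f(u)-\PPPP_2f(u')|\le\bigl(\tfrac1{4\delta}+C_*\bigr)\varrho(u,u')=\tfrac1{2\delta}\varrho(u,u'),
$$
and~\eqref{contr} follows by the Kantorovich duality. The last assertion is derived in the same way from~\eqref{rough}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-abs}]
By (H$_1$) and Jensen's inequality, there is $K>0$ such that
\begin{equation}\label{lyap}
\int\|v\|^2P_k(u,\dd v)\le\tfrac12\|u\|^2+K\quad\text{for all }k\ge1.
\end{equation}
Together with tightness, this gives a stationary measure $\mu$ with a finite second moment.

By~\eqref{contr} and the bound $d\le1$, the functions $d_k(u,u')=d(P_{2k}(u,\cdot),P_{2k}(u',\cdot))$ are continuous and non-increasing in~$k$. By (H$_2$) and the independent coupling, each pair $(u,u')$ satisfies $d_k(u,u')<1$ for some~$k$. Choose a compact set $\CC$ with $P_2(u,\CC)\ge\frac12$ for $\|u\|^2\le8K$. There are $m\ge1$ and $p>0$ such that $d_m\le1-4p$ on $\CC\times\CC$. It follows that $d_{m+1}(u,u')\le1-p$ whenever $U:=\|u\|^2+\|u'\|^2\le8K$.

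Let $\tilde d=\sqrt{d\,(1+bU)}$ with a small $b>0$. Let $(v,v')$ be a $d$-optimal coupling of $P_{2m+2}(u,\cdot)$ and $P_{2m+2}(u',\cdot)$. By~\eqref{lyap},
$$
\bigl(\E\,\tilde d(v,v')\bigr)^2\le d_{m+1}(u,u')\bigl(1+\tfrac12bU+2bK\bigr).
$$
The ratio of the right-hand side to $\tilde d(u,u')^2$ is at most $\frac12(1+2bK)$ if $d(u,u')<1$. If $d(u,u')=1$, it is at most $(1-p)(1+2bK)$ for $U\le8K$, and at most $(1+6bK)/(1+8bK)$ for $U>8K$. For small~$b$, all three numbers are less than~$1$. Iterating, using the last assertion of Lemma~\ref{l-contr}, and integrating in $u'$ against~$\mu$, we obtain
$$
d\bigl(P_k(u,\cdot),\mu\bigr)\le Ce^{-\gamma k}(1+\|u\|),\qquad k\ge0.
$$
This implies uniqueness. Finally, if $f:V\to[-1,1]$ is $1$-Lipschitz, then by (H$_1$) the function $\PPPP_1f$ is $C$-Lipschitz for~$d$. This gives~\eqref{mix}.
\end{proof}

\subsection{A Carleman estimate}
The following inequality is of a classical type; cf.~\cite{SS}. For our weight it has a short proof.

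\begin{lemma}\label{l-carleman}
Let $0<r_1<r_2$ and $\beta\in\{0,1\}$. There is $C>0$ such that, for all large $s$ and any $z\in L^2(\R,H^2(\R^3))$ with $\beta\p_tz\in L^2(\R^4)$ and with compact support in $\{r_1\le|x|\le r_2\}$,
$$
\sum_{j=0}^2s^{3/2-j}\bigl\|e^{s/|x|}\nabla^jz\bigr\|\le C\bigl\|e^{s/|x|}(\beta\p_t+\Delta)z\bigr\|.
$$
\end{lemma}

\begin{proof}
We may assume that $z$ is smooth. Set $r=|x|$ and $y=e^{s/r}z$. Since $1/r$ is harmonic,
\begin{gather*}
F:=e^{s/r}(\beta\p_t+\Delta)z=F_1+F_2,\\
F_1=\Delta y+s^2r^{-4}y,\qquad F_2=\beta\p_ty-2s\nabla r^{-1}\cdot\nabla y.
\end{gather*}
The Hessian of $1/r$ is bounded below by $-r^{-3}$. Integrating by parts, we get
\begin{align*}
2\langle F_1,F_2\rangle&\ge-4s\int r^{-3}|\nabla y|^2+8s^3\int r^{-7}y^2,\\
\int r^{-3}|\nabla y|^2&=s^2\int r^{-7}y^2-\int r^{-3}yF_1+3\int r^{-5}y^2.
\end{align*}
Hence $\|F\|^2\ge\frac12\|F_1\|^2+cs^3\|y\|^2$ for large~$s$. It follows that $\|\nabla^2y\|=\|\Delta y\|\le Cs^{1/2}\|F\|$ and $\|\nabla y\|^2\le\|y\|\,\|\Delta y\|\le Cs^{-1}\|F\|^2$. Returning to~$z$, we obtain the result.
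\end{proof}

\subsection{Proof of Lemma~\ref{l-crit}}\label{s-crit}
The critical wave number of the unbounded layer is classically computed to be about $3.117$; see~\cite{Ch}. We need a rigorous comparison of the values allowed by the periodicity.

\smallskip
{\it Step 1: A variational formula.} Let $\kappa>0$. The variational characterisation of $\Psi$ in~\eqref{mode} gives
\begin{equation}\label{var}
\langle A_\kappa\Theta,\Theta\rangle=\max_{w}\sum_n\bigl(-\gamma_n\theta_n^2+2Rw_n\theta_n-R\kappa^{-1}\gamma_n^2w_n^2\bigr).
\end{equation}
Here $w$ runs over the sine coefficients of functions in $H_0^2(0,1)$, that is, $\sum\gamma_n^2w_n^2<\infty$ and
$$
\sum_{n\text{ odd}}nw_n=\sum_{n\text{ even}}nw_n=0.
$$
Taking $w=0$ gives the upper bound in~\eqref{twosided}, and dropping the two constraints gives the lower one. For $n\ge2$, we have $\gamma_n^3/\kappa\ge\frac{27}4(n\pi)^4>10^4$. So, for $R\le1710$, the block $A_\kappa$ is negative definite on $\{\theta_1=0\}$. Hence it has at most one non-negative eigenvalue, which is simple and has an even eigenfunction.

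Since $A_\kappa$ increases with~$R$, it remains to prove that, for $R=1710$, the block $A_{10}$ has a positive eigenvalue and the other blocks are negative definite. The maximum of the sum in~\eqref{var} over $\theta$ is $-R\kappa^{-1}\sum m_nw_n^2$, where $m_n=\gamma_n^2-R\kappa/\gamma_n$ is positive for $n\ge2$. Set
$$
F(\kappa)=-m_1=\frac{R\kappa}{\gamma_1}-\gamma_1^2,\qquad\Sigma(\kappa)=\sum_{n=3,5,\dots}\frac{n^2}{m_n}.
$$
For a given $w_1$, the constrained minimum of $\sum_{n\ge2}m_nw_n^2$ is $w_1^2/\Sigma$. Thus $A_\kappa$ is negative definite if $F\Sigma<1$, and it has a positive eigenvalue if $F\Sigma>1$.

\smallskip
{\it Step 2: The values $\kappa=8,9,10$.} For these $\kappa$ and $n\ge5$,
$$
m_n-n^2\pi^2(n^2\pi^2+2\kappa)=\kappa^2-R\kappa/\gamma_n\in[0,100],
$$
while $n^4\pi^4>6\cdot10^4$. Therefore
$$
\frac9{m_3}+\frac{t}{1.002}\le\Sigma\le\frac9{m_3}+t,
$$
where
$$
t=\sum_{n=5,7,\dots}\frac{\pi^{-2}}{n^2\pi^2+2\kappa}=\frac1{\pi^2}\biggl(\frac{\tanh\sqrt{\kappa/2}}{4\sqrt{2\kappa}}-\frac1{\pi^2+2\kappa}-\frac1{9\pi^2+2\kappa}\biggr).
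$$
These elementary expressions take the following values, with an error of less than one unit in the last digit:
$$
\begin{array}{c|ccc|c}
\kappa&F&10^3\cdot9/m_3&10^3\,t&F\Sigma\\\hline
8&446.22&0.9747&1.2216&<0.981\\
9&459.54&0.9562&1.2172&<0.999\\
10&465.81&0.9381&1.2129&>1.0005
\end{array}
$$

\smallskip
{\it Step 3: The remaining values.} The numbers $6,7,11,12$ are not sums of two squares, so we are left with $\kappa\le5$ and $\kappa\ge13$. The function $F$ is concave. The function $\Sigma$ is decreasing, because $\p_\kappa m_n\ge2\gamma_n-R/\gamma_n>0$ for $n\ge3$.

Since $F(5)<355<F(8)$, for $\kappa\le5$ we have $F<355$ and $\Sigma\le\Sigma(0)=\pi^{-4}(\pi^2/8-1)<0.0024$. Since $F(13)<450<F(9)$, for $\kappa\ge13$ we have $F<F(9)$ and $\Sigma<\Sigma(9)$. In both cases $F\Sigma<1$, and the lemma is proved.\qed

\end{document}
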